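\documentclass[12pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maximum}{Maximum Principle}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Dom}{{\rm D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pG}{{\partial G}}
\newcommand{\oG}{{\overline G}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bP}{{\mathbf P}}
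\newcommand{\bR}{{\mathbf R}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bbR}{{\mathbb R}}

\title{A barrier proof of the existence of Feller semigroups for
two-dimensional diffusion processes with nonlocal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a bounded perturbation of an elliptic operator in a plane domain
with corners, under a nonlocal boundary condition whose measure may have full
mass. Gurevich gave conditions under which this operator generates a Feller
semigroup. His proof rests on the theory of nonlocal elliptic problems in
weighted spaces. We give a short proof that takes from elliptic theory only
the Dirichlet problem and the maximum principle. It also relaxes the smallness
condition in the theorem.
\end{abstract}

\section{Introduction and Preliminaries}

The boundary conditions admissible for one-dimensional diffusion processes
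were classified by Feller~\cite{Feller1,Feller2}. In several dimensions,
Ventsel~\cite{Ventsel} found the form that such a condition must take. Besides
local terms, it contains an integral over the closed domain with respect to a
measure $\mu(y,d\eta)$, which describes the jumps from a boundary point $y$.
Not every condition of this form defines a generator, and so one looks for
sufficient conditions on the measure.

For {\it transversal} conditions, in which the local terms have the higher
order, we refer to~\cite{SU,BCP,Taira}. {\it Nontransversal} conditions were
treated in~\cite{Sk,GalSk1,GalSk2} under smallness assumptions on the measure.
Arendt, Kunkel, and Kunze~\cite{AKK} allow full mass, provided that the
measures are carried by the open domain and depend weakly continuously on $y$.
Gurevich~\cite[Theorem~5.1]{Gur} (see also the monograph~\cite{GurBook})
proved a generation theorem in the plane that allows full mass, jumps to the
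boundary, and jumps whose length tends to zero near a finite set of
{\it conjugation points}. His proof starts from the solvability theorem
of~\cite{GurAtomic}, which depends on Kondrat'ev spaces with a parameter, the
spectrum of an operator pencil, and asymptotic expansions at the corners.

We prove the theorem of~\cite{Gur} without this theory. The argument has three
steps.
\begin{enumerate}
\item An explicit supersolution shows that the problem with nonlocal terms
near the conjugation points is solved by a Neumann series
(Sec.~\ref{secBarrier}). This replaces the use of~\cite{GurAtomic}.
\item One truncation gives an a priori estimate for all the noncompact nonlocal
terms together (Sec.~\ref{secReduction}). This replaces the successive
inversions in~\cite[Lemma~4.2]{Gur}. It also improves the bound
$1/(c_1(1+c_1))$ assumed there to $1/c_1$; see Remark~\ref{remConstant}.
\item A single isomorphism turns the nonlocal condition into the Dirichlet
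condition. It yields both solvability and the density of the domain
(Sec.~\ref{secFeller}).
\end{enumerate}

Several ideas come from earlier work. A barrier whose leading term depends on
the polar angle appears in~\cite[Sec.~4]{GurAtomic}. There it is an exact
solution, obtained from the weighted theory; we observe that a supersolution is
enough and can be written down beforehand. Lemma~\ref{lLocal} is a variant
of~\cite[Lemma~1.3]{GalSk1}. Lemma~\ref{lMax} and the use of the Fredholm
alternative follow~\cite{Gur}. The isomorphism in step~3 is Greiner's device
for boundary perturbations~\cite{Greiner}, in the form used in~\cite{AKK}.

\bigskip

We end this section with notation and the functional analysis that we need.
Let $G\subset\bbR^2$ be a bounded domain with piecewise smooth boundary. All
functions are real-valued, $u^+=\max(u,0)$, and $\|\cdot\|$ is the maximum
norm or the corresponding operator norm. For $Q\subset\pG$, the spaces
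$C_Q(\oG)$ and $C_Q(\pG)$ consist of the continuous functions vanishing on
$Q$. We write $\cO_r(Q)$ for the open $r$-neighborhood of a set $Q$.

Let $X$ be a closed subspace of $C(\oG)$ that contains a nonzero nonnegative
function. A {\it Feller semigroup} on $X$ is a strongly continuous semigroup
of contractions preserving nonnegativity.

\begin{theorem}[Hille--Yosida; see {\cite[Theorem~9.3.1]{Taira}}]\label{thHY}
Let $\bP$ be a densely defined linear operator in $X$. Suppose that, for all
large $q$, the operator $q\bI-\bP$ has a nonnegative inverse on $X$ of norm at
most $1/q$. Then $\bP$ generates a Feller semigroup.
\end{theorem}

We also use two facts about bounded operators in a Banach
space~\cite[Theorems~5.2 and~5.3]{GT}. The {\it method of continuity}: if
$\|u\|\le C\|u-t\bT u\|$ for all $u$ and all $t\in[0,1]$, then $\bI-\bT$ is
invertible. The {\it Fredholm alternative}: an injective operator that differs
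from an invertible operator by a compact one is invertible.

The conditions below are numbered as in~\cite{Gur}. Each is assumed from the
point where it is stated.

\section{A Barrier near the Conjugation Points}\label{secBarrier}

Let $\cK\subset\pG$ be a finite set such that $\pG\setminus\cK$ is a disjoint
union of relatively open $C^\infty$ curves $\Gamma_1,\dots,\Gamma_N$. Fix
$\varepsilon_1\ge\varepsilon>0$ such that the disks $\cO_{\varepsilon_1}(g)$,
$g\in\cK$, have disjoint closures. In each of these disks, $G$ is assumed to
coincide with an angle with vertex $g$ and opening in $(0,2\pi)$, whose two
sides lie on different curves $\Gamma_i$. Let
$$
P_0u=\sum_{j,k=1}^2p_{jk}u_{y_jy_k}+\sum_{j=1}^2p_ju_{y_j}+p_0u,
$$
with coefficients in $C^\infty(\bbR^2)$ and $p_{jk}=p_{kj}$.

\begin{condition}\label{cEll}
On $\oG$ we have $p_0\le0$ and $\sum_{j,k} p_{jk}\xi_j\xi_k\ge c|\xi|^2$ for
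all $\xi\in\bbR^2$, with a constant $c>0$.
\end{condition}

The next two statements are all the elliptic theory that we use. The first
applies because $G$ satisfies the exterior cone condition.

\begin{theorem}[see {\cite[Theorem~9.30]{GT}}]\label{thDir}
For $q>0$, $f\in C(\oG)$, and $\psi\in C(\pG)$, the problem $qu-P_0u=f$ in
$G$, $u=\psi$ on $\pG$, has a unique solution in $C(\oG)\cap W^2_{2,\loc}(G)$.
\end{theorem}

\begin{maximum}[a consequence of {\cite[Theorem~9.6]{GT}}]\label{mp}
If $u\in W^2_{2,\loc}(G)$ has a positive maximum at $y^0\in G$ and
$P_0u\in C(G)$, then $P_0u(y^0)\le0$.
\end{maximum}

Denote by $\bH_q\psi$ the solution in Theorem~\ref{thDir} with $f=0$. For
$u\in C(\oG)$, we abbreviate $\bH_q(u|_\pG)$ to $\bH_qu$. Call $w\in C^2(G)$ a
{\it supersolution} if $P_0w\le qw$ in $G$. For such a function,
\begin{equation}\label{eqComp}
\liminf_{G\ni x\to y}w(x)\ge\psi(y)\ \text{ for all } y\in\pG
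\quad\Longrightarrow\quad \bH_q\psi\le w\ \text{ in } G.
\end{equation}
Otherwise $v=\bH_q\psi-w$ would have a positive maximum at a point of $G$, and
there $0\ge P_0v\ge qv>0$. Taking $w=0$ and $w=1$, we see that $\bH_q$ is
nonnegative and $\bH_q1\le1$.

\begin{lemma}\label{lLocal}
Let $Q_1\subset\pG$ and $Q_2\subset\oG$ be disjoint compact sets. There is a
constant $c_2$ such that, whenever $q>0$, $m\ge0$, and $\psi\in C(\pG)$
satisfies $\psi\le m$ on $\pG\setminus Q_1$, we have
$\bH_q\psi\le m+c_2\|\psi\|/q$ on $Q_2$.
\end{lemma}
\begin{proof}
Take a smooth $\chi\ge0$ equal to $1$ on $Q_1$ and to $0$ on $Q_2$, and put
$c_2=\max_\oG|P_0\chi|$. Apply~\eqref{eqComp} to the supersolution
$w=m+\|\psi\|(\chi+c_2/q)$.
\end{proof}

We turn to the nonlocal terms. For $i=1,\dots,N$ and $s=1,\dots,S_i$, let
$\Omega_{is}$ be a diffeomorphism defined near the closure of
$\Gamma_i\cap\cO_\varepsilon(\cK)$. It is assumed to map
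$\Gamma_i\cap\cO_\varepsilon(\cK)$ into $G$ and $\overline{\Gamma_i}\cap\cK$
into $\cK$.

\begin{condition}\label{cSim}
For $g\in\overline{\Gamma_i}\cap\cK$, the map $\Omega_{is}$ takes
$\cO_\varepsilon(g)$ into $\cO_{\varepsilon_1}(\Omega_{is}(g))$ and is there a
composition of a shift, a rotation, and a homothety.
\end{condition}

Thus the side $\Gamma_i\cap\cO_\varepsilon(g)$ is mapped into a ray that starts
at $\Omega_{is}(g)$ and runs strictly inside the angle at that point. Given
$b_{is}\in C^\infty(\bbR^2)$ with $\supp b_{is}\subset\cO_\varepsilon(\cK)$,
put
$$
\bB u(y)=\sum_{s=1}^{S_i}b_{is}(y)\,u(\Omega_{is}(y)),\qquad
y\in\Gamma_i\cap\cO_\varepsilon(\cK),
$$
and $\bB u(y)=0$ at all other points of $\pG$.

\begin{condition}\label{cMass}
On $\overline{\Gamma_i}$ we have $b_{is}\ge0$ and $\sum_sb_{is}\le1$. If
$g\in\overline{\Gamma_i}\cap\overline{\Gamma_j}$ and $i\ne j$, then
$\sum_sb_{is}(g)+\sum_sb_{js}(g)<2$.
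\end{condition}

The operator $\bB$ is nonnegative, maps $C_\cK(\oG)$ into $C_\cK(\pG)$, and
satisfies $\bB1\le1$.

\begin{lemma}\label{lBarrier}
There are $w\in C^\infty(\oG\setminus\cK)$ and positive constants $c_0$, $q_1$
such that
$$
1\le w\le c_0,\qquad P_0w\le q_1\ \text{ in } G,\qquad
\bB w\le w-1\ \text{ on } \pG\setminus\cK.
$$
\end{lemma}
\begin{proof}
1. By Condition~\ref{cMass}, there are $d\in(0,1)$ and $r\in(0,\varepsilon)$
with the following property. At each $g\in\cK$, the inequality $\bB1\le1-d$
holds on the part $I_g$ of one side of the angle where $0<|y-g|<r$. Let
$\omega_g\ge0$ be the polar angle at $g$, measured into $G$ from the
{\it other} side. With $\rho=|y-g|$, we have $|\nabla\omega_g|=\rho^{-1}$ and
$|(P_0-p_0)\omega_g|\le C\rho^{-2}$. Hence, for a large fixed $\lambda>0$,
$$
(P_0-p_0)e^{\lambda\omega_g}\ge
\lambda e^{\lambda\omega_g}(c\lambda-C)\rho^{-2}\ge0 .
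$$
Choose nonnegative $\chi_g\in C_0^\infty(\cO_r(g))$ equal to $1$ near $g$, and
put
$$
\varphi=\sum_{g\in\cK}\chi_g\,(e^{\lambda\omega_g}-1).
$$
This function is bounded, nonnegative, and smooth on $\oG\setminus\cK$. On
$\pG\setminus\cK$ it vanishes outside the segments $I_g$, and $P_0\varphi$ is
bounded below in $G$.

2. Consider the points $\Omega_{is}(y)$ with $y\in\Gamma_i\cap\supp b_{is}$.
Those with $y$ close to $\cK$ lie close to $\cK$ on finitely many interior
rays, so $\varphi$ has a positive lower bound at them. The others lie in a
compact subset of $G$. Add to $\varphi$ a nonnegative function from
$C_0^\infty(G)$ that is positive on this subset, and multiply by a large
constant. The properties in step~1 are preserved, and now $\varphi\ge1$ at all
the points in question.

3. Put $c_0=1+d^{-1}\sup\varphi$ and $w=c_0-\varphi$. Then $1\le w\le c_0$, and
$P_0w$ is bounded above. On $\pG\setminus\cK$ we have
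$\varphi\le(c_0-1)(1-\bB1)$, because $1-\bB1\ge d$ wherever $\varphi\ne0$.
Together with step~2, this gives
$$
\bB w\le(c_0-1)\,\bB1\le c_0-1-\varphi=w-1. \qedhere
$$
\end{proof}

\begin{theorem}\label{thCorner}
For $q\ge q_1$, the series
$$
\bS_q=\sum_{n\ge0}(\bH_q\bB)^n\bH_q:\ C_\cK(\pG)\to C_\cK(\oG)
$$
converges in norm, and $1\le\|\bS_q\|\le c_0^2$. For $\psi\in C_\cK(\pG)$, the
function $u=\bS_q\psi$ is the only solution in
$C_\cK(\oG)\cap W^2_{2,\loc}(G)$ of the problem
\begin{equation}\label{eqCorner}
qu-P_0u=0\ \text{ in } G,\qquad u-\bB u=\psi\ \text{ on }\pG.
\end{equation}
Moreover, for $z\in C_\cK(\oG)$,
\begin{equation}\label{eqSub}
z\le\bH_q(\bB z+\psi)\quad\Longrightarrow\quad z\le\bS_q\psi.
\end{equation}
\end{theorem}
\begin{proof}
The function $w$ of Lemma~\ref{lBarrier} is a supersolution, and
$\bB w\le\gamma w$ with $\gamma=1-1/c_0$. If $u\in C_\cK(\oG)$ and $|u|\le w$
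in $G$, then $|\bB u|\le\gamma w$ on $\pG\setminus\cK$ and $\bB u=0$ on $\cK$.
So $|\bH_q\bB u|\le\gamma w$ in $G$ by~\eqref{eqComp}. Iterating, we get
$\|(\bH_q\bB)^n\|\le c_0\gamma^n$ on $C_\cK(\oG)$. Therefore $\bI-\bH_q\bB$
has the nonnegative inverse $\sum_n(\bH_q\bB)^n$, of norm at most $c_0^2$.
Problem~\eqref{eqCorner} is the equation $(\bI-\bH_q\bB)u=\bH_q\psi$, and the
hypothesis of~\eqref{eqSub} is the corresponding inequality; apply the inverse
to both. Finally, $\|\bS_q\|\ge1$ because $\bS_q\psi\ge\bH_q\psi$ for
$\psi\ge0$.
\end{proof}

From now on, $c_1$ is {\it any} constant such that $\|\bS_q\|\le c_1$ for all
large $q$. Necessarily $c_1\ge1$. The constant $c_1$ of~\cite{Gur} is a bound
for the solution operator of~\eqref{eqCorner}, so it is one admissible choice.

\section{Bounded Perturbations and the Maximum Principle}\label{secMax}

The operator to be studied is $P=P_0+P_1$, where $P_1$ is as follows.

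\begin{condition}\label{cPert}
$P_1$ is a bounded linear operator in $C(\oG)$. If $u\in C(\oG)$ attains a
positive maximum over $\oG$ at $y^0\in G$, then $P_1u(y^0)\le0$.
\end{condition}

Let $b(y)\ge0$, and let $\mu(y,\cdot)$ be finite nonnegative Borel measures on
$\oG$. Denote by $C_B(\oG)$ the closed subspace of those $u\in C(\oG)$ for
which
\begin{equation}\label{eqBC}
b(y)u(y)+\int_\oG[u(y)-u(\eta)]\,\mu(y,d\eta)=0,\qquad y\in\pG.
\end{equation}
The sets $\cN=\{y\in\pG:\mu(y,\oG)=0\}$ and $\cM=\pG\setminus\cN$ are assumed
to be Borel.

\begin{condition}\label{cKN}
The set $\cN$ contains $\cK$.
\end{condition}

\begin{condition}\label{cNorm}
The function $b_0(y)=b(y)+\mu(y,\oG)$ is positive on $\pG$.
\end{condition}

The measures $\nu(y,\cdot)=\mu(y,\cdot)/b_0(y)$ have mass at most one and
vanish for $y\in\cN$. Write $\bB_\nu u(y)=\int_\oG u(\eta)\,\nu(y,d\eta)$, and
similarly for other families of measures. Then~\eqref{eqBC} says that
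$u=\bB_\nu u$ on $\pG$. In particular, $C_B(\oG)\subset C_\cN(\oG)$.

Let $\delta(y,\cdot)$ be the atomic measures for which $\bB_\delta=\bB$; they
are carried by $G$. We assume that
$$
\nu(y,\cdot)=\delta(y,\cdot)+\alpha(y,\cdot)+\beta(y,\cdot),\qquad y\in\pG,
$$
with nonnegative Borel measures $\alpha$ and $\beta$ subject to the next two
conditions.

\begin{condition}\label{cAlpha}
For some $\varkappa_1>\varkappa_2>0$ and $\sigma>0$, all the measures
$\alpha(y,\cdot)$ are supported in $\oG\setminus\cO_{\varkappa_1}(\cK)$, and
those with $y\notin\cO_{\varkappa_2}(\cK)$ are supported in the closure
of\/\footnote{The arXiv text of~\cite{Gur} has $<\sigma$ in this definition.
This is a misprint: the proofs there use $\overline{G_\sigma}\subset G$. With
the printed sign, $\alpha(y,\cdot)$ could be the unit mass at $y$ along an arc.
Condition~\eqref{eqBC} would be void on that arc, and uniqueness would fail.}
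$G_\sigma=\{x\in G:\dist(x,\pG)>\sigma\}$.
\end{condition}

\begin{condition}\label{cBeta}
For every $y\in\cM$, we have $\beta(y,\cM)<1$.
\end{condition}

\begin{lemma}\label{lMax}
If the maximum $m$ of a function $u\in C_B(\oG)$ is positive, then it is
attained in $G$.
\end{lemma}
\begin{proof}
Suppose that $Z=\{u=m\}$ lies in $\pG$. Then $Z\subset\cM$. For $y\in Z$, the
equality $m=\bB_\nu u(y)$ forces $\nu(y,Z)=1$. Since $\delta(y,Z)=0$ and
$\beta(y,Z)<1$, we get $\alpha(y,Z)>0$. By the second part of
Condition~\ref{cAlpha}, $y\in\cO_{\varkappa_2}(\cK)$. Thus
$Z\subset\cO_{\varkappa_2}(\cK)$, and the first part gives $\alpha(y,Z)=0$, a
contradiction.
\end{proof}

Put $\cD=\{u\in C_B(\oG)\cap W^2_{2,\loc}(G):P_0u\in C(\oG)\}$.

\begin{corollary}\label{corMax}
Let $q>0$, $u\in\cD$, and $f=qu-Pu$. Then $\|u\|\le\|f\|/q$, and $f\ge0$
implies $u\ge0$. The same holds with $P_0$ in place of $P$.
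\end{corollary}
\begin{proof}
A positive maximum of $u$ is attained at a point of $G$. At that point
$P_0u\le0$ and $P_1u\le0$. Hence $qu\le\|f^+\|$ on $\oG$. Apply this to $u$ and
to $-u$.
\end{proof}

\section{Reduction to an Operator Equation}\label{secReduction}

In this section we invert the operator
$$
\bL_q=\bI-\bH_q\bB_\nu:\ C_\cN(\oG)\to C_\cN(\oG).
$$
Since $\delta(y,\cdot)=0$ for $y\in\cN$, the operator $\bB$ maps $C_\cN(\oG)$
into $C_\cN(\pG)$. So $\bL_q$ is well defined under the following condition.

\begin{condition}\label{cCont}
The operators $\bB_\alpha$ and $\bB_\beta$ map $C_\cN(\oG)$ into $C_\cN(\pG)$.
\end{condition}

Let $\beta=\beta^1+\beta^2$, where both terms are nonnegative Borel measures.
Let $\zeta:\oG\to[0,1]$ be continuous and equal to $1$ near $\overline\cM$.
Put
$$
\hat\bB u=\bB_{\beta^1}(\zeta u),\qquad
\tilde\bB u=\bB_{\beta^1}((1-\zeta)u).
$$

\begin{condition}\label{cSmall}
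The operators $\hat\bB$ and $\tilde\bB$ map $C_\cN(\oG)$ into $C_\cN(\pG)$.
For some choice of $\zeta$, the norm $\theta$ of $\hat\bB$ on $C_\cN(\oG)$
satisfies $\theta<1/c_1$.
\end{condition}

\begin{condition}\label{cCompact}
The operator $\bB_{\beta^2}:C_\cN(\oG)\to C_\cN(\pG)$ is compact.
\end{condition}

\begin{remark}\label{remConstant}
In~\cite{Gur}, $\zeta$ is a particular smooth cut-off function $\hat\zeta_p$.
The bound required there is $\theta<1/c_1$ if $\alpha$ vanishes identically,
and $\theta<1/(c_1(1+c_1))$ otherwise. In both cases Condition~\ref{cSmall}
holds. The other conditions are those of~\cite{Gur}. Since $\cK\subset\cN$, we
have merely joined the functions on the curves $\Gamma_i$ into one function on
$\pG$, and likewise for the measures.
\end{remark}

Put $\bA=\bB+\bB_\alpha+\hat\bB+\tilde\bB$, so that
$\bB_\nu=\bA+\bB_{\beta^2}$. The operator $\bA$ is given by nonnegative
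measures of mass at most one.

\begin{lemma}\label{lEstimate}
There is a constant $c_3$ such that the following holds for all large $q$. If
$a\ge0$ is a number and $u\in C_\cN(\oG)$ satisfies
$$
u=\bH_qu\ge0,\qquad u\le a+\bA u\ \text{ on }\pG,
$$
then $\|u\|\le c_3a$.
\end{lemma}
\begin{proof}
1. We first bound $u$ away from $\cK$. Choose a compact set
$F\subset\oG\setminus\overline\cM$ that contains the support of $1-\zeta$ and
the supports of $\delta(y,\cdot)$ and $\alpha(y,\cdot)$ for all
$y\in\pG\setminus\cO_{\varkappa_2}(\cK)$. This is possible because the supports
of these measures lie in one compact subset of $G$. Put $\tau=(1-\theta)/4>0$.

The function $u$ vanishes on $\pG\setminus\overline\cM$. By Lemma~\ref{lLocal}
with $Q_1=\overline\cM$ and $Q_2=F$, we have $u\le\tau\|u\|$ on $F$ for large
$q$. On $\pG\setminus\cO_{\varkappa_2}(\cK)$, the terms of $\bA u$ other than
$\hat\bB u$ involve only the values of $u$ on $F$. So there
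$u\le a+(\theta+\tau)\|u\|$. Apply Lemma~\ref{lLocal} again, with
$Q_1=\pG\cap\overline{\cO_{\varkappa_2}(\cK)}$ and
$Q_2=\oG\setminus\cO_{\varkappa_1}(\cK)$. For large $q$, independently of $u$
and $a$, we obtain
\begin{equation}\label{eqLevel}
u\le h:=a+(\theta+2\tau)\|u\|\quad\text{on }\
F\cup\big(\oG\setminus\cO_{\varkappa_1}(\cK)\big).
\end{equation}

2. Consider the truncation $z=(u-h)^+\in C_\cN(\oG)$. By~\eqref{eqLevel},
$\bB_\alpha z=\tilde\bB z=0$. Since $u\le h+z$, we have
$$
u-h\le a+\bA z=a+\bB z+\hat\bB z\quad\text{on }\pG.
$$
The right-hand side is nonnegative, so it also bounds $z$. Hence the function
$\psi=(z-\bB z)^+\in C_\cK(\pG)$ satisfies $\|\psi\|\le a+\theta\|z\|$.

Next, $u=\bH_qu\le h+\bH_qz$ and $\bH_qz\ge0$. Therefore
$z\le\bH_qz\le\bH_q(\bB z+\psi)$, and~\eqref{eqSub} gives
$\|z\|\le c_1(a+\theta\|z\|)$. As $c_1\theta<1$, it follows that
$$
\|u\|\le h+\|z\|\le a+\frac{1+\theta}{2}\,\|u\|+\frac{c_1a}{1-c_1\theta}.
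$$
Since $\theta<1$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lIso}
For all large $q$, the operator $\bL_q$ has a bounded inverse on $C_\cN(\oG)$.
\end{lemma}
\begin{proof}
1. Let $v\in C_\cN(\oG)$, $t\in[0,1]$, and $f=v-t\bH_q\bA v$. Put
$u=\bH_q\bA|v|$. Then $|v|\le|f|+u$, so $u=\bA|v|\le\|f\|+\bA u$ on $\pG$.
Lemma~\ref{lEstimate} yields $\|v\|\le(1+c_3)\|f\|$. By the method of
continuity, $\bI-\bH_q\bA$ is invertible.

2. The operator $\bL_q$ differs from $\bI-\bH_q\bA$ by the compact operator
$\bH_q\bB_{\beta^2}$. If $\bL_qu=0$, then $u\in\cD$ and $qu-P_0u=0$, so $u=0$
by Corollary~\ref{corMax}. The Fredholm alternative completes the proof.
\end{proof}

\section{Generation of Feller Semigroups}\label{secFeller}

We now use $\bL_q^{-1}$ to carry two properties of the Dirichlet problem over
to the nonlocal problem.

\begin{lemma}\label{lTransfer}
The set $\cD$ is dense in $C_B(\oG)$. For all large $q$, the operator
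$q\bI-P_0$ maps $\cD$ onto $C(\oG)$.
\end{lemma}
\begin{proof}
On $\pG$ we have $\bL_qu=u-\bB_\nu u$. Hence $\bL_q^{-1}$ maps $C_\pG(\oG)$
isomorphically onto $C_B(\oG)$. Let $v\in C_\pG(\oG)\cap W^2_{2,\loc}(G)$ with
$P_0v\in C(\oG)$, and put $u=\bL_q^{-1}v$. The difference $u-v=\bH_q\bB_\nu u$
solves the homogeneous equation, so
$$
u\in\cD,\qquad qu-P_0u=qv-P_0v.
$$
The functions $v\in C_0^\infty(G)$ are dense in $C_\pG(\oG)$, which gives the
first assertion. By Theorem~\ref{thDir}, $qv-P_0v$ can be any function in
$C(\oG)$, which gives the second.
\end{proof}

Define the operator $\bP_B$ in $C_B(\oG)$ by
$$
\bP_Bu=P_0u+P_1u,\qquad
\Dom(\bP_B)=\{u\in C_B(\oG)\cap W^2_{2,\loc}(G):Pu\in C_B(\oG)\}.
$$
Since $P_1$ acts in $C(\oG)$, we have $\Dom(\bP_B)\subset\cD$. By
Remark~\ref{remConstant}, the following theorem
contains~\cite[Theorem~5.1]{Gur}.

\begin{theorem}\label{thMain}
Under Conditions \ref{cEll}--\ref{cMass}, \ref{cPert}--\ref{cBeta}, and
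\ref{cCont}--\ref{cCompact}, the operator $\bP_B$ generates a Feller semigroup
on $C_B(\oG)$.
\end{theorem}
\begin{proof}
1. Let $q$ be large. By Lemma~\ref{lTransfer} and Corollary~\ref{corMax},
$q\bI-P_0:\cD\to C(\oG)$ is a bijection whose inverse has norm at most $1/q$.
For $q>\|P_1\|$, the operator
$$
q\bI-P=\big(\bI-P_1(q\bI-P_0)^{-1}\big)(q\bI-P_0):\ \cD\to C(\oG)
$$
is therefore a bijection too. By Corollary~\ref{corMax}, its inverse $\bR_q$
is nonnegative and $\|\bR_q\|\le1/q$. In particular, $C_B(\oG)$ contains the
nonzero nonnegative function $\bR_q1$. A function $u\in\cD$ belongs to
$\Dom(\bP_B)$ exactly when $qu-Pu\in C_B(\oG)$. So the restriction of $\bR_q$
to $C_B(\oG)$ is $(q\bI-\bP_B)^{-1}$.

2. For $u\in\cD$, we have $q\bR_qu\in\Dom(\bP_B)$ and
$$
\|q\bR_qu-u\|=\|\bR_qPu\|\le\|Pu\|/q\to0,\qquad q\to\infty.
$$
Since $\cD$ is dense in $C_B(\oG)$, so is $\Dom(\bP_B)$. It remains to apply
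Theorem~\ref{thHY}.
\end{proof}

We close with an example that illustrates the relaxed bound in
Condition~\ref{cSmall}. Let $\cK$ consist of two points, which divide $\pG$
into two arcs $\Gamma_1$ and $\Gamma_2$, and fix $y^*\in\Gamma_1$. Let
$a:\overline{\Gamma_1}\to[0,1]$ be continuous, with $a(y^*)=0$ and $a=1$ near
$\cK$. Let $\Omega_1:\overline{\Gamma_1}\to\oG$ be continuous, with
$\Omega_1(\Gamma_1)\subset G$ and $\Omega_1(\cK)=\{y^*\}$. Let $\Omega_2$ be a
homeomorphism of $\overline{\Gamma_1}$ onto itself. For $0<\theta<1$, consider
the conditions
$$
u(y)=a(y)\big[(1-\theta)\,u(\Omega_1(y))+\theta\,u(\Omega_2(y))\big],\quad
y\in\Gamma_1;\qquad u(y)=0,\quad y\in\overline{\Gamma_2}.
$$
The total mass equals one on $\Gamma_1$ near $\cK$. Assign the first term to
$\alpha$ and the second to $\beta^1$, and take $\delta=\beta^2=0$. Then
$\bS_q=\bH_q$, so we may take $c_1=1$, and $\|\hat\bB\|=\theta$ for every
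$\zeta$. Theorem~\ref{thMain} applies for all $\theta<1$. For this
decomposition of the measure, the bound in~\cite{Gur} requires $\theta<1/2$.

\end{document}
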